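# Semi-continuity of characteristic cycles and a Deligne–Laumon theorem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Yang proved that total dimension divisors of étale sheaves are lower semi-continuous when the base is a variety and the boundary components are smooth over it. They later showed that characteristic cycles are not lower semi-continuous. We prove that the leading term of the jump of the characteristic cycle is nevertheless strictly positive, in every codimension and in equal or mixed characteristic. We also prove that the absence of a jump implies universal local acyclicity. This extends the Hu–Yang theorem to arbitrary relative divisors over noetherian bases and gives a numerical criterion for local acyclicity in projective families.

## 1. Introduction

Throughout, $\Lambda$ is a finite field whose characteristic is invertible on all schemes considered. Complexes are bounded constructible complexes of $\Lambda$-modules. Schemes are separated, smooth morphisms are of finite type, and geometric points are algebraically closed. "ULA" means universally locally acyclic.

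### 1.1. Previous results

Let $X\to S$ be smooth of pure relative dimension $n$. Let $D$ be a relative effective Cartier divisor, $j:U\to X$ its complement, and $\mathcal F$ a locally constant constructible sheaf on $U$. Each geometric fibre carries the total dimension divisor
$$\mathrm{DT}_{\bar t}=\sum_E \operatorname{dimtot}_E(\mathcal F_{\bar t})\,E,$$
where $E$ runs through the irreducible components of $D_{\bar t}$. In characteristic zero, the total dimension is the rank.

* For $n=1$ and $D$ finite over $S$, Deligne and Laumon [La] proved that $\deg \mathrm{DT}_{\bar t}$ is lower semi-continuous, and that $j_!\mathcal F$ is ULA if this degree is locally constant.
* Hu and Yang [HY1] proved the semi-continuity of $\mathrm{DT}$ for all $n$. They assume that $S$ is of finite type over an algebraically closed field of positive characteristic and that the components of $D$ are smooth over $S$. Analogues for Swan and conductor divisors in the geometric setting are in [Hu, HT]; we do not treat those invariants.
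* Saito asked whether the Deligne–Laumon theorem extends to characteristic cycles for $n\ge2$; see [HY2, after Theorem 1.4]. Hu and Yang [HY2] proved that characteristic cycles are generically constant in families, and showed that lower semi-continuity fails. They left the acyclicity criterion open [HY2, §1.11].

### 1.2. Definitions

A *trait* is the spectrum $S$ of a complete discrete valuation ring with algebraically closed residue field. We write $s,\eta,\bar\eta$ for its closed, generic and geometric generic points. For a complex $K$ on an $S$-scheme of finite type, nearby and vanishing cycles form a triangle
$$K_s\to\Psi K\to\Phi K\to.$$

Call $K$ **admissible** if $K_\eta$ and $K_s$ are perverse and $K_s\to\Psi K$ is a monomorphism of perverse sheaves. Then $\Phi K$ is perverse. Over a noetherian base, call $K$ admissible if its pull-back to every trait is admissible. This is a variant of condition (P) in [S1, §2]. By Lemma 3.1, the following complexes are admissible:

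* $j_!\mathcal F[n]$, for arbitrary $D$;
* $\Lambda_Y[m]$, for $Y$ a flat family of local complete intersections of pure dimension $m$.

Let $X$ be smooth of pure relative dimension $n$ over a trait. The **defect** of $K$ is the conical $n$-cycle
$$\Delta(K)=\operatorname{sp}CC(K_{\bar\eta})-CC(K_s)\qquad\text{on }T^*X_s,$$
where $\operatorname{sp}$ is specialization of cycles.

Let $A$ be a conical $n$-cycle on $T^*X_s$, and let $Z_1\subset X_s$ be irreducible and closed, with generic point $\zeta$. Consider the components of $A$ whose image in $X_s$ is exactly $Z_1$. Their fibres at $\zeta$ are cones in the vector space $T^*_\zeta X_s$. Define $\deg_{Z_1}A$ to be the sum of the degrees of these cones, weighted by the multiplicities in $A$. The cone $\{0\}$ has degree $1$.

Finally, let $C\subset T^*(X/S)$ be closed and conical. A pair of morphisms $X\xleftarrow{h}W\xrightarrow{g}Y$ of smooth $S$-schemes is *$C$-transversal* if, at every geometric point of $W$, the relation $dh(\xi)=dg(\upsilon)$ with $\xi\in C$ forces $\xi=0$ and $\upsilon=0$. Taking $Y=S$, or $h=\mathrm{id}$, defines transversality of a single map $h$, or $g$. These are open conditions on $W$. Following [Be1, HY2], $K$ is *micro-supported on $C$ relative to $S$* if $g$ is ULA for $h^*K$ for every $C$-transversal pair.

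### 1.3. New results

**Theorem A.** *Let $X$ be smooth of pure relative dimension $n$ over a trait $S$, and let $K$ be admissible. Let $Z\subset X_s$ be the image of the support of $\Delta(K)$.*

1. *For every irreducible component $Z_1$ of $Z$, with geometric generic point $\bar\zeta$,*
$$\deg_{Z_1}\Delta(K)\ \ge\ \max\bigl(1,\ \dim H^*((\Phi K)_{\bar\zeta})\bigr).$$
2. *The set $X-Z$ is the largest open set on which $K$ is micro-supported on $\overline{SS(K_\eta)}$ relative to $S$. In particular, $K$ is ULA over $S$ on $X-Z$.*

The codimension-one case strengthens the main theorem of [HY1].

**Theorem B.** *Let $X\to S$, $D$ and $\mathcal F$ be as in §1.1. No smoothness or reducedness is required of $D$ or its fibres.*

1. *If $S$ is a trait, then $\operatorname{sp}\mathrm{DT}_{\bar\eta}\ge \mathrm{DT}_s$. The coefficients of a prime divisor $E$ agree if and only if $\Delta(j_!\mathcal F[n])$ vanishes over a neighbourhood of the generic point of $E$. In that case $j_!\mathcal F$ is ULA near that point.*
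2. *Let $S$ be irreducible and noetherian, with generic point $\eta$. Let $R$ be a rational linear combination of relative effective Cartier divisors with $R_{\bar\eta}=\mathrm{DT}_{\bar\eta}$. Then $R_{\bar t}\ge\mathrm{DT}_{\bar t}$ for every $t\in S$. If $S$ is excellent, equality holds on a dense open set.*

The theorem of [HY1] is the special case of (2) in which $R$ is their generic total dimension divisor.

Say that $CC(K)$ is *flat* over a noetherian base $S$ if $\Delta(K_T)=0$ for every trait $T\to S$. This holds, for example, if the cycles $CC(K_{\bar t})$ are the fibres of a linear combination of $S$-flat closed subschemes of $T^*(X/S)$.

For a complex $P$ on $\mathbb P^N$ over an algebraically closed field, with $N\geq1$, and for $0\le k\le N$, put
$$\chi_k(P)=(-1)^{N-k}\chi(L_k,P),\qquad d_k=\chi_k+2\chi_{k-1}+\chi_{k-2}.$$
Here $L_k$ is a general linear subspace of dimension $k$, and $\chi_{-1}=\chi_{-2}=0$. The $d_k$ are the polar degrees of $CC(P)$; see §7.

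**Theorem C.** *Let $S$ be noetherian, $X$ smooth of pure relative dimension over $S$, and $K$ admissible on $X$.*

1. *If $CC(K)$ is flat over $S$, then $K$ is ULA over $S$.*
2. *If $X=\mathbb P^N_S$, each function $t\mapsto d_k(K_{\bar t})$ is constructible and lower semi-continuous. These functions are all locally constant if and only if $CC(K)$ is flat.*

Thus an admissible projective family is ULA as soon as the Euler characteristics of its general linear sections, in every dimension, are constant.

Theorem C(1) proves one direction of the acyclicity criterion proposed in [HY2]. The other direction is false (Example 8.1), and Theorem A(2) is the equivalence that replaces it.

Over $\mathbb C$ one has $\Delta(K)=CC(\Phi K)\geq0$ [Gi]. This identity fails in the presence of wild ramification. The leading-term positivity in Theorem A resembles the lexicographic semi-continuity of Lê numbers [Ma].

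## 2. Results used

**(T1) Singular supports and characteristic cycles.** Let $X$ be smooth of pure dimension $n$ over a field. A complex $K$ is micro-supported on a smallest closed conical set $SS(K)$. This set has pure dimension $n$, its image in $X$ is the support of $K$, and it commutes with field extension [Be1]. Local acyclicity and ULA are equivalent in our setting by a theorem of Gabber [LZ, Corollary 6.6].

Suppose the field is algebraically closed. We use the following results of [S1].

* If $x$ is an isolated point of $dg^{-1}(SS(K))$ for a function $g$, then
$$(CC(K),dg)_x=-\operatorname{dimtot}\phi_x(K,g).$$
This Milnor formula characterizes $CC(K)$ (Theorem 5.9). In particular, $CC$ commutes with extensions of algebraically closed fields.
* If $K$ is perverse, $CC(K)$ is effective with support $SS(K)$ (Proposition 5.14).
* Let $h:W\to X$ be $SS(K)$-transversal, with $W$ smooth of pure dimension $m$. Then $h^!K\cong h^*K(m-n)[2m-2n]$ (Proposition 8.13). If also $\dim W\times_XSS(K)\le m$, then
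$$CC(h^*K[m-n])=h^\circ CC(K)$$
(Theorem 7.6). Here $h^\circ$ is Gysin pull-back to $W\times_XT^*X$, followed by push-forward along $dh$.
* If $X$ is projective, $\chi(X,K)$ is the intersection number of $CC(K)$ with the zero section (Theorem 7.13).

For a closed conical set $C$ and a $C$-transversal map $h$, the map $dh$ is finite on $W\times_XC$. We denote its image by $h^\circ C$. For $SS(K)$-transversal $h$, one has $SS(h^*K)\subset h^\circ SS(K)$.

**(T2) Specialization.** To specialize a cycle over $\bar\eta$, define its components over a finite extension of the trait, close them up, and take the cycles of the special fibres. Specialization commutes with proper push-forward, flat pull-back and Gysin maps [Fu, §20.3].

**(T3) Perversity over a trait.** The functor $\Psi$ preserves perversity and commutes with external products [I1, §4].

Let $i:X_s\to X$ be the inclusion. For the perverse $t$-structure on the total space, $M\in{}^pD^{\ge0}$ means that $M_\eta\in{}^pD^{\ge-1}$ and $i^!M\in{}^pD^{\ge0}$. By Gabber's affine Lefschetz theorem, $j_!$ is $t$-exact for an affine open immersion $j$ [I2, §2].

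**(T4) Vanishing cycles over general bases** ([Or, Proposition 6.1], [S1, Propositions 2.7, 2.8 and Corollary 2.9]). Let $q:V\to Y$ be a morphism of finite type of noetherian schemes. Suppose that $q$ is ULA for $K$ outside a closed set $\Gamma$ quasi-finite over $Y$. For a geometric point $x$ of $V$ with image $y$, define complexes on the strict localization $Y_{(y)}$ by
$$\mathcal G_x=Rq_{(x)*}K,\qquad \mathcal E_x=\operatorname{Cone}(K_x\to\mathcal G_x).$$

These complexes are constructible and commute with arbitrary base change on $Y$. Their cohomology sheaves are locally constant outside the image of $\Gamma_{(x)}$. The map $q$ is ULA if and only if every $\mathcal E_x$ vanishes.

For a specialization $t\leftarrow u$ of geometric points of $Y_{(y)}$, there is a canonical triangle
$$(\mathcal G_x)_t\to(\mathcal G_x)_u\to\bigoplus_{z\in\Gamma_{(x)}\times_{Y_{(y)}}t}(\mathcal E_z)_u\to.\tag{2.1}$$

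**(T5) Deligne's formula** [La, Théorème 5.1.1]. Let $Y$ be a smooth curve over a trait and $y$ a closed point of $Y_s$. Let $B\subset Y_{(y)}$ be a nonempty closed subscheme, finite and flat over the trait. If $\mathcal L$ is locally constant constructible on the complement of $B$, and $j_!\mathcal L$ is its extension by zero, then
$$\chi(\Phi(j_!\mathcal L)_y)=\operatorname{dimtot}_y\mathcal L_s-\sum_{b\in B_{\bar\eta}}\operatorname{dimtot}_b\mathcal L_{\bar\eta}.$$

## 3. Preliminary lemmas

In §§3–5, $S$ is a trait.

**Lemma 3.1.** *Let $X$ be of finite type over $S$.*

1. *A complex $K$ with perverse fibres is admissible if and only if $K[1]\in{}^pD^{\ge0}(X)$.*
2. *If $W\subset X$ is locally defined by $c$ equations, then $M\mapsto M|_W[-c]$ preserves ${}^pD^{\ge0}$.*

*Proof.* (1) Let $I$ be the Galois group of $\eta$. There is a triangle
$$i^!K\to K_s\to R\Gamma(I,\Psi K)\to.$$
Its last term lies in ${}^pD^{\ge0}$, and its ${}^pH^0$ is the subobject $(\Psi K)^I$ of $\Psi K$. Hence $i^!K\in{}^pD^{\ge0}$ and
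$${}^pH^0(i^!K)=\ker(K_s\to\Psi K).$$
The vanishing of this object is the condition $K[1]\in{}^pD^{\ge0}$.

(2) By induction we may take $c=1$. The complementary open immersion $j$ is then affine. Apply (T3) to the triangle $j_!j^*M\to M\to M|_W\to$. ∎

The examples in §1.2 follow from this lemma, (T3), and the same exactness statements over a field.

**Lemma 3.2.** *Let $h:W\to X$ be a morphism of smooth $S$-schemes of pure relative dimensions $m,n$. Let $K$ be admissible, and let $C$ be a closed conical set containing $SS(K_s)$ and $SS(K_\eta)$. Suppose that $h$ is $C$-transversal and that both fibres of $W\times_XC\to S$ have dimension at most $m$. Then $L=h^*K[m-n]$ is admissible, and*
$$\Delta(L)=h_s^\circ\Delta(K).$$

*Proof.* Factor $h$ as its graph followed by a smooth projection. By Lemma 3.1(2), the functor $h^*[m-n]$ preserves ${}^pD^{\ge0}$. The same is true on each fibre, where by duality $h^![n-m]$ preserves ${}^pD^{\le0}$. By (T1), the fibres of $L$ are therefore perverse. Lemma 3.1(1) shows that $L$ is admissible. The formula follows from the pull-back formula on both fibres and (T2). ∎

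**Lemma 3.3.** *Let $W$ be smooth of pure dimension $m$ over an algebraically closed field. Let $C\subset T^*W$ be closed of dimension at most $m$, and let $(x,\xi)$ be a closed point of $T^*W$. On some neighbourhood of $x$ there is a function $g$ with $dg(x)=\xi$ and $dg^{-1}(C)\subset\{x\}$.*

*Proof.* After shrinking $W$, choose étale coordinates $t_1,\dots,t_m$ whose only common zero is $x$. Choose a linear function $g_0$ in these coordinates with $dg_0(x)=\xi$. Let $P$ be the span of the monomials of degrees $2$ and $3$.

If $w\ne x$ is a closed point, some $t_i(w)$ is nonzero. The element $t_i^2(t_j-t_j(w))$ of $P$ has differential $t_i(w)^2dt_j$ at $w$. Thus $P\to T^*_wW$ is surjective. It follows that
$$\{(w,f):w\ne x,\ d(g_0+f)(w)\in C\}$$
has dimension at most $\dim P$. Its fibre over a general $f$ is finite. Take $g=g_0+f$ and shrink $W$. ∎

**Lemma 3.4.** *Let $Y$ be smooth over $S$, let $t$ be a geometric generic point of $Y_s$, and let $\mathcal H$ be a complex on $Y_{(t)}\times_S\bar\eta$. Then $H^*(Y_{(t)}\times_S\bar\eta,\mathcal H)$ embeds in the cohomology of the geometric generic stalk of $\mathcal H$.*

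*Proof.* For a finite extension of traits $S'/S$, the ring of $Y_{(t)}\times_SS'$ is a strictly henselian discrete valuation ring with the same uniformizer as $S'$. Thus $Y_{(t)}\times_S\bar\eta$ is the spectrum of a henselian valued field with separably closed residue field and divisible value group.

The absolute Galois group of such a field is pro-$p$ if the residue characteristic is $p>0$, and is trivial otherwise. Taking invariants under it is exact on $\Lambda$-modules. ∎

**Lemma 3.5.** *A morphism of finite type $V\to Y$ of noetherian schemes is ULA for $K$ if $\Phi(K_T)=0$ for every trait $T\to Y$.*

*Proof.* By [Or, Théorème 2.1], there is a modification $Y'\to Y$ over which the vanishing cycles of $K$ commute with every base change. Each specialization in a strict localization of $Y'$ is realized by a trait. Hence all stalks of these vanishing cycles are zero, and $K$ is ULA over $Y'$.

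ULA can be tested over valuation rings with algebraically closed fraction field [HS, Corollary 3.9 and Theorem 4.4]. Every map from the spectrum of such a ring to $Y$ lifts to $Y'$. ∎

## 4. A Milnor formula for the defect

The next argument adapts Saito's proof of the continuity of total dimensions [S1, Proposition 2.16], where the complex is assumed locally acyclic over $S$.

**Proposition 4.1.** *Let $W$ be smooth over $S$ and $L$ any complex on $W$. Let $C\subset T^*(W/S)$ be a closed conical set containing $SS(L_s)$ and $SS(L_\eta)$. Suppose that $g:W\to Y=\mathbb A^1_S$ is ULA for $L$ outside $\Gamma=dg^{-1}(C)$. If $x$ is an isolated point of $\Gamma_s$, then*
$$(\Delta(L),dg)_x=\chi((\Phi L)_x).$$

*Proof.* Shrink $W$ so that $\Gamma$ is quasi-finite over $S$. Put $y=g(x)$, and let $\mathcal G=\mathcal G_x$ be the complex of (T4) for $g$ and $L$. Let $B\subset Y_{(y)}$ be the reduced union of $g(\Gamma_{(x)})$ and a section through $y$. Then $B$ is finite and flat over $S$, and $\mathcal G$ has locally constant cohomology outside $B$.

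For a complex $\mathcal H$ on a smooth curve over an algebraically closed field, write
$$a_b(\mathcal H)=\operatorname{rk}\mathcal H+\operatorname{Sw}_b\mathcal H-\chi(\mathcal H_b),$$
using alternating sums. We claim that
$$\chi((\Phi\mathcal G)_y)=a_y(\mathcal G_s)-\sum_{b\in B_{\bar\eta}}a_b(\mathcal G_{\bar\eta}).\tag{4.1}$$
Both sides are additive in $\mathcal G$. For a locally constant sheaf extended by zero across $B$, this is (T5). For a sheaf supported on $B$, both sides equal $\sum_b\dim\mathcal G_b-\dim\mathcal G_y$. This proves (4.1).

We have $\mathcal G_y=L_x$ and
$$R\Gamma(Y_{(y)}\times_S\bar\eta,\mathcal G)=R\Gamma(W_{(x)}\times_S\bar\eta,L).$$
Hence $(\Phi\mathcal G)_y=(\Phi L)_x$. Base change to $Y_s$ and the Milnor formula give
$$a_y(\mathcal G_s)=\operatorname{dimtot}\phi_x(L_s,g)=-(CC(L_s),dg)_x.$$

Now apply (2.1) with $t=b$, taking for $u$ a geometric generic point of the strict localization of $Y_{\bar\eta}$ at $b$. The triangle is canonical, so it is equivariant for the inertia group at $b$. By base change, its third term is $\bigoplus_z\phi_z(L_{\bar\eta},g)$. Thus
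$$a_b(\mathcal G_{\bar\eta})=-\sum_{z\mapsto b}(CC(L_{\bar\eta}),dg)_z.$$
As $b$ varies, $z$ runs through the points of $\Gamma_{\bar\eta}$ specializing to $x$. By (T2), the sum of their intersection numbers is $(\operatorname{sp}CC(L_{\bar\eta}),dg)_x$. Substituting in (4.1) proves the proposition. ∎

## 5. Proof of Theorem A

Write $\Delta=\Delta(K)$. Call a closed conical set $C\subset T^*(X/S)$ *small* if it contains the zero section and both its fibres over $S$ have dimension at most $n$.

Say that a small set $C$ *controls* $K$ on an open set if every $C$-transversal map $q:V\to\mathbb A^e_S$, with $V$ open in that set and $e\ge0$, is ULA for $K$. Such maps $q$ are smooth. The case $e=0$ says that $K$ is ULA over $S$ there. Enlarging $C$ preserves control.

Let $Z'$ be the closed set of points having no neighbourhood on which a small set controls $K$. By (T1), $Z'\subset X_s$. Finite unions and closures preserve the dimension bound. By quasi-compactness, there is therefore one small set $C$ that controls $K$ on $X-Z'$ and contains $SS(K_s)$ and $SS(K_\eta)$. The cycle $\Delta$ is supported on $C_s$.

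We will show that $Z=Z'$.

### Step 1. The defect vanishes outside $Z'$

Let $A$ be an $n$-dimensional component of $C_s$ not lying over $Z'$. Choose a closed point $(x,\xi)\in A$ lying on no other component, with $x\notin Z'$. Apply Lemma 3.3 to $C_s$, and lift the resulting function to a function $g$ near $x$ in $X-Z'$.

Outside $dg^{-1}(C)$, the map $g$ is $C$-transversal and hence ULA. Also $(\Phi K)_x=0$. If $m_A$ is the coefficient of $A$ in $\Delta$, Proposition 4.1 gives
$$m_A\,(A,dg)_x=0.$$
Since $(A,dg)_x>0$, we obtain $m_A=0$. Therefore $Z\subset Z'$.

### Step 2. Reduction to a general point of $Z'$

Fix an irreducible component of $Z'$, with dimension $d$ and generic point $\zeta$. Shrink $X$ around $\zeta$ so that:

* $Z'$ is smooth and irreducible;
* every component of $\Delta$ is flat over $Z'$;
* $\dim C_z\le n-d$ for every $z\in Z'$.

The last condition can be achieved because $\dim C_s\le n$. Enlarge $C$ by the conormal bundle $T^*_{Z'}X_s$. It remains small, and now $\dim C_z=n-d$ for all $z\in Z'$.

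**Extension property.** A map $q=(q_1,\dots,q_e)$ that is $C$-transversal at a closed point $x\in Z'$ has $e\le d$. Near $x$ it can be completed to a $C$-transversal map $(q_1,\dots,q_d)$.

Indeed, the span $Q$ of the $dq_i(x)$ has dimension $e$ and meets the conormal space only in zero. Hence $e\le d$. If $e<d$, then $\dim(C_x+Q)<n$. Choose $q_{e+1}$ with $dq_{e+1}(x)\notin C_x+Q$, and continue.

In particular, taking $e=0$, there are $C$-transversal maps to $\mathbb A^d_S$ near $x$.

### Step 3. The degree of the defect counts vanishing cycles

Let $q:V\to Y=\mathbb A^d_S$ be any $C$-transversal map with $V\cap Z'\ne\varnothing$. Since $C$ contains the conormal bundle, $V\cap Z'\to Y_s$ is étale. Outside $Z'$, the map $q$ is ULA. Thus (T4) applies with $\Gamma=V\cap Z'$.

**Claim.** *For every geometric point $z$ of $V\cap Z'$, the complex $\mathcal E_z$ vanishes on the special fibre of $Y_{(q(z))}$. On the generic fibre it is locally constant, concentrated in degree $-d$, and of rank $\deg_{Z'}\Delta$.*

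The map $q_s$ is $SS(K_s)$-transversal, hence ULA. Base change gives the first assertion. By (T4), the cohomology of $\mathcal E_z$ is locally constant on the generic fibre, which is irreducible.

Apply (2.1), taking for $t$ and $u$ geometric generic points of the special and generic fibres of $Y_{(q(z))}$. Since $V\cap Z'\to Y_s$ is étale, the direct sum has one term, indexed by a geometric point $\bar\zeta$ over $\zeta$. Since $(\mathcal E_z)_t=0$, we obtain
$$(\mathcal E_z)_u\cong(\mathcal E_{\bar\zeta})_u.$$
So the ranks of the cohomology sheaves on the generic fibre do not depend on $z$. It suffices to compute them for one $z$, at one point of the generic fibre.

Both $C_s$ and $C_\eta$ have dimension at most $n$. Hence there are dense open sets $Y_s^\circ\subset Y_s$ and $Y_\eta^\circ\subset Y_\eta$ over which the fibres of $C|_V\to Y$ have dimension at most $n-d$. Choose a closed point $x\in V\cap Z'$ with $q(x)\in Y_s^\circ$. The lifts of $q(x)$ to sections of $\mathbb A^d_S$ are Zariski dense in $Y_\eta$. Choose such a section $\sigma$ with $\sigma(\eta)\in Y_\eta^\circ$.

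Let $h:W=q^{-1}(\sigma)\to X$ be the corresponding slice. Shrink $W$ so that $W\cap Z'=\{x\}$. By Lemma 3.2, $L=h^*K[-d]$ is admissible and $\Delta(L)=h_s^\circ\Delta$.

The intersection of $W_s$ and $Z'$ is transversal, and the components of $\Delta$ are flat over $Z'$. The Gysin pull-back of $\Delta$ is therefore its fibre at $x$. This is a conical cycle of dimension $n-d$ and degree $\deg_{Z'}\Delta$. The linear projection onto the $(n-d)$-dimensional space $T_x^*W_s$ is finite on its support. Consequently
$$\Delta(L)=(\deg_{Z'}\Delta)\,[T^*_xW_s].\tag{5.1}$$

Put $C_W=h^\circ C$. Its special fibre has dimension at most $n-d$ and contains $T_x^*W_s$. By Lemma 3.3 and lifting, there is a function $\tilde g$ near $x$ in $V$ whose restriction $g$ to $W$ has $x$ as an isolated point of $dg^{-1}(C_W)_s$.

Let $w\in W$ be a point near $x$ outside $dg^{-1}(C_W)$. Then $w\notin Z'$, and $(q,\tilde g)$ is $C$-transversal at $w$. So $(q,\tilde g)$ is ULA for $K$ near $w$. By base change, $g$ is ULA for $L$ near $w$. Proposition 4.1 and (5.1) now give
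$$\chi((\Phi L)_x)=\deg_{Z'}\Delta.$$

The complex $\Phi L$ is perverse. It is supported at $x$, because $q$ is ULA outside $Z'$. It is therefore concentrated in degree zero. Finally, base change along $\sigma$ gives
$$(\Phi L)_x=(\mathcal E_x)_{\sigma(\bar\eta)}[-d].$$
This proves the claim.

### Step 4. Strict positivity

The claim shows that $\deg_{Z'}\Delta\ge0$. Suppose that this degree is zero. By the claim and (T4), every $C$-transversal map to $\mathbb A^d_S$ is ULA.

By the extension property, near each closed point of $Z'$, any $C$-transversal map to $\mathbb A^e_S$ is such a map followed by a smooth projection. It is therefore ULA there too. Thus $C$ controls $K$ near $\zeta$, contradicting $\zeta\in Z'$.

Hence $\Delta$ has positive degree along every component of the original set $Z'$. Together with Step 1, this gives $Z=Z'$.

For $q$ as in Step 3, the Leray spectral sequence and the local acyclicity of $Y\to S$ give
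$$(\Phi K)_{\bar\zeta}=R\Gamma(Y_{(q(\bar\zeta))}\times_S\bar\eta,\mathcal E_{\bar\zeta}).$$
By Lemma 3.4 and the claim, its cohomology has dimension at most $\deg_{Z'}\Delta$. This proves (1).

We have also proved the following statement, for every admissible complex on a smooth scheme over a trait:
$$\Delta(K)=0\quad\Longrightarrow\quad\Phi K=0.\tag{5.2}$$

### Step 5. The relative singular support

Put $C_0=\overline{SS(K_\eta)}$, and from now on let $C$ be the union of $C_0$ and the zero section. This set is small. So any open set on which $K$ is micro-supported on $C_0$ is disjoint from $Z'=Z$.

For the converse, restrict to $X-Z$ and assume $\Delta=0$. Since characteristic cycles of perverse sheaves are effective with support the singular support, $(C_0)_s=SS(K_s)$.

We first show that any $C$-transversal map $q:V\to\mathbb A^e_S$ is ULA. By Lemma 3.5 it suffices to consider traits $T\to\mathbb A^e_S$. If $T$ maps into one fibre over $S$, the vanishing cycles are zero by (T1).

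Otherwise $T\to S$ is an extension of traits. Nearby cycles commute with such extensions [De, 3.7], so $K_T$ is admissible. Its defect is zero. Replacing $S$ by $T$ and translating $q$, it remains to prove
$$\Phi(K|_{q^{-1}(0)})=0.\tag{5.3}$$

The slice $q^{-1}(0)$ need not satisfy the dimension condition in Lemma 3.2. We therefore replace it by a scheme flat over $V$. Let $B$ be the blow-up of $\mathbb A^1_S\times_S\mathbb P^1_S$ along the section $(0,0)$. Then $B$ is smooth over $S$, and $b:B\to\mathbb A^1_S$ is proper and flat. By the blow-up formula, $Rb_*\Lambda$ has $\Lambda_{\{0\}}(-1)[-2]$ as a direct summand.

Consider
$$h:W=V\times_{\mathbb A^e_S}B^e\longrightarrow V.$$
The scheme $W$ is smooth over $S$, and $h$ is proper and flat of relative dimension $e$. The kernel of $dh$ lies in the image of $dq$, so $h$ is $C$-transversal. Flatness gives the dimension condition in Lemma 3.2. Thus $h^*K[e]$ is admissible with zero defect.

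By (5.2) and proper base change, $\Phi(Rh_*h^*K)=0$. By the Künneth and projection formulas, $K|_{q^{-1}(0)}(-e)[-2e]$ is a direct summand of $Rh_*h^*K$. This proves (5.3).

Now let $X\xleftarrow{h}W\xrightarrow{g}Y$ be any $C$-transversal pair. Working locally with étale coordinates, assume $Y=\mathbb A^e_S$. Embed $W$ as the graph of $h$ in $X'=X\times_SW$. Locally it is the zero fibre of a smooth map $q':X'\to\mathbb A^n_S$.

By Lemma 3.2, the shifted pull-back of $K$ to $X'$ is admissible with zero defect. The map $(q',g\circ\mathrm{pr}_2)$ is $\mathrm{pr}_1^\circ C$-transversal along $W$. By the case just proved, it is ULA near $W$. Base change shows that $g$ is ULA for $h^*K$.

Thus $K$ is micro-supported on $C$. The sets $C$ and $C_0$ agree over the support of $K$, so $K$ is micro-supported on $C_0$. This proves (2). ∎

## 6. Proof of Theorem B

Put $K=j_!\mathcal F[n]$. On every geometric fibre,
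$$\deg_E CC(K_{\bar t})=\operatorname{dimtot}_E(\mathcal F_{\bar t}).$$
Indeed, by [S1, Theorem 7.14], the characteristic cycle near the generic point of $E$ is given by [S2, Definition 3.5]. In that formula, a summand of slope $r$ and rank $a$ contributes a cycle of degree $ra$ over $E$. Tame summands have slope $1$.

Equivalently, if $\rho$ is the projection of the projectivized cotangent bundle,
$$\mathrm{DT}_{\bar t}=\rho_*\mathbb P(CC(K_{\bar t})).$$
Over a trait, (T2) therefore gives
$$\operatorname{sp}\mathrm{DT}_{\bar\eta}-\mathrm{DT}_s=\sum_E(\deg_E\Delta(K))\,E.\tag{6.1}$$
The set $Z$ of Theorem A lies in $D_s$. So every prime divisor contained in $Z$ is an irreducible component of $Z$. Assertion (1) follows from Theorem A.

For (2), choose a trait mapping its generic point to $\eta$ and its closed point to $t$. Relative Cartier divisors are flat, so the specialization of the generic fibre of $R$ is its special fibre. The inequality follows from (1).

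Suppose $S$ is excellent. By [HY2, Theorem 1.8], there is a dominant quasi-finite map $S'\to S$ over which the characteristic cycles are the fibres of a linear combination of flat subschemes. We may take $S'$ irreducible. The defect vanishes on every trait mapping to $S'$. By (6.1), equality holds at every point of the image of $S'$, and this image contains a dense open set. ∎

## 7. Proof of Theorem C

Assertion (1) follows from (5.2) and Lemma 3.5. We prove (2).

### Constructibility

The Euler characteristics of linear sections form a constructible function on the relative Grassmannian. Over an irreducible closed subset $S_1\subset S$, this function is constant on a dense open subset of the Grassmannian. The image of that subset is open and dense in $S_1$. Thus each $\chi_k$, and hence each $d_k$, is constructible.

### The criterion for flatness

Over an algebraically closed field, let $\alpha$ be the hyperplane class of $\mathbb P^N$. On the projective completion of $T^*\mathbb P^N$, let $\tau$ be the class of the hyperplane at infinity, and put $\beta=\tau-\alpha$. For a conical $N$-cycle $A$ with closure $\bar A$, define
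$$\delta_0(A)=\int_{\bar A}\alpha^N,\qquad
\delta_k(A)=\int_{\bar A}\alpha^{N-k}\beta^{k-1}\tau\quad(k\ge1).$$
We claim that
$$d_k(P)=\delta_k(CC(P))\tag{7.1}$$
for every complex $P$.

The group $GL_{N+1}$ acts transitively on $\mathbb P^N$ and on $\mathbb P(T^*\mathbb P^N)$. By the dimension formula for general translates, a general $L_k$ is $SS(P)$-transversal and satisfies the dimension condition in (T1).

Since $c(T^*L_k)=(1-\alpha)^{k+1}$, the zero section in the projective completion of $T^*L_k$ has class
$$\sum_{i=0}^k\binom{k+1}{i}(-\alpha)^i\tau^{k-i}=\sum_{i=0}^k(-\alpha)^{k-i}\beta^i.$$
By transversality, the linear projection to this completion is defined on $\overline{SS(P)}|_{L_k}$. It preserves the class $\tau$. The pull-back and index formulas therefore give
$$\chi_k(P)=\int_{\overline{CC(P)}}\sum_{i=0}^k(-1)^{k-i}\alpha^{N-i}\beta^i.$$
Hence $\chi_k+\chi_{k-1}=\int\alpha^{N-k}\beta^k$. Adding two consecutive identities proves (7.1).

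Over a trait, (7.1) and (T2) give
$$d_k(K_{\bar\eta})-d_k(K_s)=\delta_k(\Delta(K)).$$
If the defect is zero, all these differences vanish. If it is nonzero, let $d=\dim Z$. Components of the defect lying over subsets of dimension less than $d$ are killed by $\alpha^d$. Theorem A therefore gives
$$\delta_{N-d}(\Delta(K))=\sum_{\dim Z_i=d}\deg(Z_i)\,\deg_{Z_i}\Delta(K)>0,$$
where the $Z_i$ are components of $Z$.

A constructible function on a noetherian scheme is locally constant exactly when it is invariant under specialization. This proves the criterion for flatness.

### Semi-continuity of every $d_k$

We may assume that $S$ is a trait. We use the two-hyperplane construction from Beilinson's basic lemma [Be2].

Let $L\subset\mathbb P^N_S$ be the coordinate subspace with homogeneous coordinates $x_0,\dots,x_k$. Put $H=\{x_0=0\}$ and $H'=\{x_1=0\}$. If $k=0$, take $H'=H$ instead. Let $a,a'$ be the inclusions of $L-H$ and $L-H'$ in $L$. Regard
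$$M=a_!\Lambda\otimes Ra'_*\Lambda\,[k]$$
as a complex on $\mathbb P^N_S$.

The boundary has relative normal crossings in $L$. Hence $M$ is ULA over $S$, commutes with base change, and has perverse fibres. It is both the $!$-extension of its restriction to $\mathbb P^N-H$ and the derived $*$-extension of its restriction to $\mathbb P^N-H'$.

Let $G=GL_{N+1}$. The map
$$\mu:G\times\mathbb P^N\to\mathbb P^N\times\mathbb P^N,\qquad(\gamma,x)\mapsto(\gamma x,x),$$
is smooth of relative dimension $\dim G-N$. For a perverse sheaf $P$ on a fibre of $\mathbb P^N_S$, put
$$F(P)=R\mathrm{pr}_{G*}\,\mu^*(P\boxtimes M)[\dim G-N].$$
By the two descriptions of $M$, this is both a $!$-direct image and a $*$-direct image of a perverse sheaf along an affine morphism. Artin's vanishing theorem shows that $F(P)$ is perverse.

We compute its generic rank by proper base change. Along $(L\cap H')-H$, the cohomology sheaves of $M$ are $\Lambda$ and $\Lambda(-1)$ in consecutive degrees. Their contributions to the Euler characteristic cancel. For general $\gamma$, the rank is therefore
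$$(-1)^{N-k}\chi_c\bigl(\gamma(L-H-H'),P\bigr)=d_k(P).$$
In particular, $d_k(P)\ge0$ for every perverse sheaf $P$.

Nearby cycles commute with external products, smooth pull-back and proper push-forward. Thus $\Psi F(K_\eta)=F(\Psi K)$. By Lemma 3.4, the generic rank of $\Psi F(K_\eta)$ is at most that of $F(K_\eta)$. Since $\Phi K$ is perverse, we conclude that
$$d_k(K_{\bar\eta})\ge d_k(\Psi K)=d_k(K_s)+d_k(\Phi K)\ge d_k(K_s).$$
This completes the proof. ∎

## 8. Sharpness

In the first two examples, let $S=\operatorname{Spec}k[[\pi]]$, where $k$ is algebraically closed of characteristic $p\ge3$. Let $X=\mathbb A^2_S$ with coordinates $x,y$, and let $D=\{x=0\}$. Assume that $\Lambda$ contains a primitive $p$-th root of unity. Write $\mathcal L(f)$ for the Artin–Schreier sheaf of $f$.

We use the characteristic cycles given by [S1, Theorem 7.14] for non-degenerate ramification. Jumps from non-Lagrangian to Lagrangian components were exhibited in [HY2, §7].

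**Example 8.1: ULA does not imply zero defect.** Let $K=j_!\mathcal L(1/x+\pi y/x^p)[2]$. Then
$$\Delta(K)=p\,[D_s\cdot\langle dy\rangle]-2\,[T^*_{D_s}X_s].$$
This cycle is not effective. Its degree along $D_s$ is $p-2>0$, as Theorem A requires.

On a geometric fibre of $y:X\to\mathbb A^1_S$, the sheaf is $\mathcal L\bigl((1+(\pi y)^{1/p})/x\bigr)$. Its Swan conductor at $x=0$ is $1$ wherever $1+\pi y\ne0$. By Deligne–Laumon, the map $y$ is ULA near $X_s$. Hence $K$ is ULA over $S$, although both its characteristic cycle and its total dimension divisor jump.

**Example 8.2: lower-order terms can have negative degree.** Let $K=j_!\mathcal L(y/x+\pi y/x^p)[2]$. Then
$$\Delta(K)=p\,[D_s\cdot\langle dy\rangle]-2\,[T^*_{D_s}X_s]-c\,[T^*_0X_s]\qquad\text{with }c>0.$$
Indeed, the ramification is non-degenerate on the generic fibre, and on the special fibre away from the origin. On the special fibre, the Swan conductor along the lines $y=\text{constant}$ drops at $y=0$. So $y$ is not locally acyclic at the origin, which forces $T_0^*X_s\subset SS(K_s)$.

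Thus Theorem A(1) does not extend to subvarieties of $Z$ that are not irreducible components.

**Example 8.3: admissibility is needed.** Let $X$ be nonempty and smooth of pure relative dimension $n$ over a trait. Let $u$ and $i$ be the inclusions of its generic and special fibres. The complex $u_!\Lambda[n]\oplus i_*\Lambda[n]$ has perverse fibres and zero defect, but it is not ULA.

## References

[Be1] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016).

[Be2] A. Beilinson, *On the derived category of perverse sheaves*, in Lecture Notes in Math. 1289 (1987).

[De] P. Deligne, *Théorèmes de finitude en cohomologie ℓ-adique*, in SGA 4½, Lecture Notes in Math. 569 (1977).

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[Gi] V. Ginzburg, *Characteristic varieties and vanishing cycles*, Invent. Math. 84 (1986).

[HS] D. Hansen and P. Scholze, *Relative perversity*, Comm. Amer. Math. Soc. 3 (2023).

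[Hu] H. Hu, *Logarithmic ramifications of étale sheaves by restricting to curves*, Int. Math. Res. Not. (2019).

[HT] H. Hu and J.-B. Teyssier, *Semi-continuity for conductor divisors of étale sheaves*, arXiv:2502.11063.

[HY1] H. Hu and E. Yang, *Semi-continuity for total dimension divisors of étale sheaves*, arXiv:1511.04866.

[HY2] H. Hu and E. Yang, *Relative singular support and the semi-continuity of characteristic cycles for étale sheaves*, Selecta Math. 24 (2018). Numbering follows arXiv:1702.06752.

[I1] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).

[I2] L. Illusie, *Perversité et variation*, Manuscripta Math. 112 (2003).

[La] G. Laumon, *Semi-continuité du conducteur de Swan (d'après P. Deligne)*, Astérisque 82–83 (1981).

[LZ] Q. Lu and W. Zheng, *Duality and nearby cycles over general bases*, Duke Math. J. 168 (2019).

[Ma] D. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. 1615 (1995).

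[Or] F. Orgogozo, *Modifications et cycles proches sur une base générale*, Int. Math. Res. Not. (2006).

[S1] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017).

[S2] T. Saito, *Wild ramification and the cotangent bundle*, J. Algebraic Geom. 26 (2017).
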